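\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Conjugacy and centralizers in metrically systolic groups]{The conjugacy problem and centralizers in metrically systolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every metrically systolic group has solvable conjugacy problem, removing both hypotheses from a theorem of Huang and Osajda. We show that centralizers in these groups are finitely generated, and that the centralizer of an element of infinite order is virtually $F_k\times\Z$. This extends Osajda and Prytu\l a's solution of a conjecture of Wise on systolic groups. We also prove that subgroups isomorphic to $\Z^2$ are undistorted, and that torsion-free solvable subgroups are virtually abelian of rank at most two.
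\end{abstract}

\maketitle

\section{Introduction}

A metrically systolic complex is a simply connected flag complex with a piecewise Euclidean $2$-skeleton, in which every short cycle in a vertex link has a chord. These complexes were introduced by Huang and Osajda \cite{HO}. They may have any dimension, and they include the systolic complexes of Chepoi \cite{Che} and of Januszkiewicz and \'Swi\c{a}tkowski \cite{JS1}. The groups that act on them geometrically include all two-dimensional Artin groups and their finitely presented subgroups. Such a complex need not be $CAT(0)$, but its minimal disk diagrams are, and this gives a quadratic isoperimetric inequality.

Much less is known about conjugacy. Huang and Osajda solved the conjugacy problem in a metrically systolic group $G$ under two hypotheses: that $G$ is torsion-free, and that distinct powers of an element are never conjugate \cite[Theorem 1.1]{HO}. For systolic groups the problem is solvable by biautomaticity \cite{JS1}, and Osajda and Prytu\l a proved Wise's conjecture that the centralizer of an element of infinite order is commensurable with $F_k\times\Z$ \cite[Corollary 5.8]{OP}. Here $F_k$ is the free group of finite rank $k\geq 0$. These proofs use the geometry of combinatorial geodesics and balls in systolic complexes, which is not available in the metric setting. To our knowledge, both the general conjugacy problem and the structure of centralizers have remained open for metrically systolic groups.

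We settle both questions, with no additional hypothesis (Theorems \ref{conjugacy} and \ref{centralizer}). The first step is to show that any two vertices moved a short distance by an automorphism are joined by a path of such vertices. As in \cite{HO}, we use $CAT(0)$ strips. The new point is that the boundary of the strip is not fixed in advance. We cut along any short essential cycle that appears, and this disposes of torsion and of elements with small displacement. The second step is a degree argument on spheres, in the spirit of the filling radius arguments of \cite{JS2}.

The same degree argument shows that every subgroup $\Z^2$ is undistorted, and we deduce a solvable subgroup theorem. For systolic groups such results are due to Elsner \cite{Els} and Prytu\l a \cite{Pry}, and for two-dimensional Artin groups to Huang and Osajda \cite{HO}. This last part falls short of what is known for systolic groups in two respects. We do not prove that every infinite cyclic subgroup is undistorted, and we do not rule out infinite abelian torsion subgroups.

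\section{Annuli and spheres in metrically systolic complexes}

Let $X$ be a flag simplicial complex whose $2$-skeleton is piecewise Euclidean. We always assume that there are finitely many isometry types of edges and triangles. We write $x\simeq y$ if the vertices $x$ and $y$ are equal or adjacent. A \textit{path} is a sequence of vertices $x_0\simeq x_1\simeq\dots\simeq x_n$, so repetitions are allowed. We denote by $d$ the distance in the $1$-skeleton when every edge is given length $1$. Automorphisms of $X$ are assumed to be simplicial and to preserve the Euclidean structure.

An edge $xy$ in the link of a vertex $v$ has \textit{angular length} $\angle_v(x,y)$, the angle at $v$ of the triangle $vxy$. We put $\angle_v(x,x)=0$. A simple cycle with at least four edges is \textit{$2$-full} if no two vertices at distance two along the cycle are adjacent.

\begin{definition}[\cite{HO}]
The complex $X$ is \textit{metrically systolic} if it is simply connected and the following conditions hold at every vertex $v$.
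\begin{enumerate}
\item If $x,y,z$ are pairwise adjacent vertices of the link of $v$, then $\angle_v(x,z)\leq\angle_v(x,y)+\angle_v(y,z)$.
\item Every $2$-full cycle in the link of $v$ has angular length at least $2\pi$.
\end{enumerate}
A group is \textit{metrically systolic} if it acts properly and cocompactly by automorphisms on such a complex.
\end{definition}

From now on $X$ is metrically systolic. Note that the inequality in (1) also holds when some of $x,y,z$ coincide. The next lemma will allow us to remove vertices of positive curvature from a diagram. This technique comes from \cite{Che,JS1,HO}, and we state it in the form used by Blufstein and Minian \cite[Section 2]{BM}. We include a proof because our closed paths need not be simple.

\begin{lem}\label{polygon}
Let $u_1,\dots,u_k$, with $k\geq3$, be the consecutive vertices of a closed path of angular length less than $2\pi$ in the link of a vertex. Then the $k$-gon with these labels can be triangulated by diagonals so that the labels of each triangle are pairwise equal or adjacent.
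\end{lem}

\begin{proof}
We claim that $u_{i-1}\simeq u_{i+1}$ for some $i$ with $2\leq i\leq k-1$. By (1), deleting such a $u_i$ does not increase the angular length, so the lemma follows from the claim by induction.

The claim is clear for $k=3$. Let $k\geq4$, and assume it for smaller values. Suppose first that $u_a=u_b$ with $a<b$. If $b-a=1$ take $i=\max\{a,2\}$, and if $b-a=2$ take $i=a+1$. If $b-a\geq3$, apply the inductive hypothesis to the closed path $u_a,\dots,u_{b-1}$.

Suppose now that the $u_i$ are distinct. By (2) the cycle is not $2$-full, so $u_{i-1}\simeq u_{i+1}$ for some $i$ modulo $k$. If $i$ is $1$ or $k$, delete $u_i$ and apply the inductive hypothesis to the remaining closed path.
\end{proof}

Let $S$ be a sphere or a compact annulus. A \textit{cellulation} of $S$ is a finite graph embedded in $S$ and containing $\partial S$, whose faces are open disks bounded by closed walks with at most three edges. Loops and multiple edges are allowed. A \textit{spherical diagram} is a cellulation of the sphere, together with a function $f$ from its vertices to the vertices of $X$ such that $f(p)\simeq f(q)$ whenever $p$ and $q$ lie on a common face.

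Let $g$ be an automorphism of $X$. An \textit{annular diagram for $g$} is a cellulation of the annulus $S$, together with a function $f$ on the vertices of the universal cover $\tilde S$. We require the same condition on the faces of $\tilde S$, and also that $f\circ t=g\circ f$, where $t$ is a fixed generator of the deck group. We do not assume that $g$ has infinite order. In both kinds of diagram, an edge is \textit{degenerate} if its endpoints (those of a lift, for the annulus) have the same image.

By relative simplicial approximation \cite{Zee}, a closed path with at least three edges which is null-homotopic in a simplicial complex extends to a simplicial map from a triangulated disk. We will use this without further mention.

For $r\geq0$ put
$$X_r(g)=\{x\in X^{(0)} : d(x,gx)\leq r\}.$$
Let $\lambda$ be the largest Euclidean length of an edge of $X$, and let $\eta$ be the smallest of all edge lengths and all altitudes of triangles.

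\begin{thm}\label{annulus}
Let $g$ be an automorphism of a metrically systolic complex $X$, let $r\geq2$ be an integer, and let $R=(r+2)\lambda/\eta$. Then any two vertices of $X_r(g)$ are joined by a path in $X_R(g)$.
\end{thm}

\begin{proof}
Note that $R\geq r$. Call two vertices of $X_r(g)$ equivalent if they are joined by a path in $X_R(g)$. In an annular diagram for $g$, call a simple cycle \textit{short} if it is not contractible and has at most $r$ edges. The preimage in $\tilde S$ of a short cycle is a line along which each vertex $p$ is at most $r$ edges away from $tp$. So $f$ sends all the vertices of this line into one equivalence class, which we call the class of the cycle. A diagram is \textit{bad} if its two boundary circles are short and have different classes.

Suppose that $x,y\in X_r(g)$ are not equivalent. Choose paths $\alpha$ from $x$ to $gx$ and $\beta$ from $y$ to $gy$, each with $r$ edges, and a path $\sigma$ from $x$ to $y$. Fill the quadrilateral with sides $\alpha$, $g\sigma$, $\beta$, $\sigma$ by a disk, and identify the sides $\sigma$ and $g\sigma$. The result is a bad diagram. Among all bad diagrams choose one with the fewest vertices and, subject to this, the fewest edges.

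\textbf{Step 1.} \textit{The only short cycles are the boundary circles, and every interior edge which is not a loop has an interior endpoint.}

Let $\gamma$ be another short cycle. Its class differs from that of some boundary circle $\partial_1$, so $\gamma$ is disjoint from $\partial_1$. The annulus between $\gamma$ and $\partial_1$ is then a bad diagram. It omits an edge of the other boundary circle, contrary to minimality.

An edge joining the two boundary circles would make their classes equal. An interior edge joining two distinct vertices of one boundary circle would form a short cycle with one of the two arcs between them. So neither can occur.

\textbf{Step 2.} \textit{There are no loops and no contractible cycles with two edges.}

A contractible cycle with one or two edges bounds a disk, and has an edge $e$ which is not in $\partial S$. Delete $e$ and everything inside the disk. The face on the other side of $e$ absorbs the disk. It gains no sides, and its lifts gain no vertices. We obtain a bad diagram with fewer edges, which is impossible.

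By Step 1, a non-contractible loop $e$ must be a boundary circle. The remaining sides of the face along $e$ form a non-contractible closed walk with at most two edges. This walk contains a short cycle which passes through the vertex of $e$ and is different from $e$. This contradicts Step 1.

It follows that every face is a triangle with three distinct vertices, and that every interior vertex has degree at least three.

\textbf{Step 3.} \textit{There are no degenerate edges.}

By Steps 1 and 2, a degenerate edge is not a loop, and it either lies in $\partial S$ or has an interior endpoint. Contracting it therefore gives a diagram on an annulus. The boundary circles remain short and keep their classes, and there are fewer vertices. This is again impossible.

Thus each face of $\tilde S$ is mapped onto a triangle of $X$. We give $\tilde S$ the piecewise Euclidean path metric $d_{\tilde S}$ pulled back by $f$. The deck transformation $t$ is an isometry.

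\textbf{Step 4.} \textit{The strip $\tilde S$ is $CAT(0)$.}

Suppose that the total angle at an interior vertex $v$ of $S$ is less than $2\pi$. Since there are no loops, the triangles at $v$ form a polygon whose interior is an embedded disk. Lift it to $\tilde S$, with center $\tilde v$. Its boundary is mapped to a closed path of angular length less than $2\pi$ in the link of $f(\tilde v)$. Delete $v$ and triangulate the polygon as in Lemma \ref{polygon}. We get a bad diagram with fewer vertices, a contradiction. Hence $\tilde S$ satisfies the link condition. It is simply connected, so it is $CAT(0)$ by \cite[Chapter II.5]{BH}.

\textbf{Step 5.} \textit{The two boundary circles have the same class.}

We first compare distances. Fix a vertex $p$ of $\tilde S$, and extend the function $q\mapsto d(f(p),f(q))$ affinely over the triangles of $\tilde S$. Its values on a triangle lie in an interval of length $1$, and the width of a triangle in any direction is at least $\eta$. So the extension is $(1/\eta)$-Lipschitz, and
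\begin{equation}\label{lipschitz}
d(f(p),f(q))\leq d_{\tilde S}(p,q)/\eta
\end{equation}
for all vertices $p,q$ of $\tilde S$.

Take a geodesic in $\tilde S$ from a vertex of one boundary line to a vertex of the other. The isometry $t$ moves both endpoints by at most $r\lambda$. Displacement functions of $CAT(0)$ spaces are convex \cite[II.6.2]{BH}, so $t$ moves every point of the geodesic by at most $r\lambda$. Therefore $d_{\tilde S}(p,tp)\leq(r+2)\lambda$ for every vertex $p$ of a triangle that meets the geodesic. By \eqref{lipschitz}, $f(p)\in X_R(g)$ for all these vertices. The union of these triangles is connected and meets both boundary lines. So the two classes coincide, and the diagram is not bad.
\end{proof}

We turn to spheres. A diagram on an oriented sphere determines a simplicial $2$-cycle of $X$, namely the sum of the images of its oriented triangular faces. A face with two vertices of the same image contributes zero. The following is a form of the filling radius theorem of Huang and Osajda \cite[Theorem 1.1(5)]{HO}. We give the short proof of the version that we need.

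\begin{lem}\label{sphere}
The $2$-cycle of a spherical diagram is a boundary in the full subcomplex of $X$ spanned by the images of its vertices.
\end{lem}

\begin{proof}
We use induction on the number of vertices, and then on the number of edges. A cycle with one or two edges cuts the sphere into two disks. Close each of them up, by collapsing the loop or by identifying the two edges. This gives two smaller spherical diagrams whose $2$-cycles add up to the given one. So we may assume that the graph is simple. If there is a degenerate edge, we contract it, which does not change the $2$-cycle. If the graph is a point, an edge or a triangle, the $2$-cycle is zero.

In the remaining case every face is mapped onto a triangle of $X$, and every vertex has degree at least three. Pull back the Euclidean structure. By the Gauss--Bonnet formula, some vertex $v$ has total angle less than $2\pi$. Delete $v$ and triangulate its polygon as in Lemma \ref{polygon}. Since $X$ is flag, the image of each new triangle spans a simplex with $f(v)$. The $2$-cycle thus changes by a boundary in the subcomplex of the statement, and induction applies.
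\end{proof}

We will apply Lemma \ref{sphere} through the following criterion. Here and below $\R^2$ carries the maximum norm.

\begin{cor}\label{degree}
Let $S$ be a triangulated sphere, possibly with multiple edges, which is the union of two subcomplexes $\Delta$ and $\Delta'$ that are disks meeting along their common boundary. Let $f:S\to X$ be simplicial, and let $\psi:\Delta\to\R^2$ be affine on simplices. Assume the following.
\begin{enumerate}
\item[(i)] If $p,q$ are vertices of $\Delta$ and $f(p)\simeq f(q)$, then $\|\psi(p)-\psi(q)\|\leq1$.
\item[(ii)] If $p$ is a vertex of $\Delta$, $q$ is a vertex of $\Delta'$ and $f(p)\simeq f(q)$, then $\|\psi(p)\|>2$.
\end{enumerate}
Then the winding number of $\psi|_{\partial\Delta}$ about the origin is zero.
\end{cor}

\begin{proof}
Let $Y$ and $Y_0$ be the full subcomplexes spanned by the vertices of $f(S)$ and of $f(\Delta)$. Let $Y_1$ be spanned by those vertices of $Y$ that are equal or adjacent to a vertex of $f(\Delta')$. Then $Y=Y_0\cup Y_1$ and $f(\Delta')\subseteq Y_1$.

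For each vertex $x$ of $Y_0$ choose a vertex $p\in\Delta$ with $f(p)=x$, and put $\Psi(x)=\psi(p)$. Extend $\Psi$ affinely over $Y_0$. By (i), the image of each simplex has diameter at most $1$, and $\|\Psi f-\psi\|\leq1$ on $\Delta$. By (ii), $\Psi$ does not vanish on $Y_0\cap Y_1$. Regard $\R^2\cup\{\infty\}$ as a sphere $S^2$. Since $S^2\setminus\{0\}$ is contractible, $\Psi$ extends to a map $Y\to S^2$ which does not take the value $0$ on $Y_1$.

By Lemma \ref{sphere}, $\Psi f:S\to S^2$ has degree zero. As $\Psi f(\Delta')$ misses $0$, this degree is the winding number of $\Psi f|_{\partial\Delta}$. Finally, (i) and (ii) give $\|\psi\|>1$ on $\partial\Delta$. So the straight-line homotopy from $\psi|_{\partial\Delta}$ to $\Psi f|_{\partial\Delta}$ avoids the origin.
\end{proof}

\section{Conjugacy, centralizers and solvable subgroups}

In this section $G$ acts properly and cocompactly on a metrically systolic complex $X$. In particular $X$ is locally finite. Huang and Osajda proved that $X$ and $G$ have quadratic Dehn function \cite[Theorem 1.1(2)]{HO}. Hence $G$ has solvable word problem, and there is a constant $C_0$ such that every closed path with $n\geq1$ edges is null-homotopic in a subcomplex of $X$ with at most $C_0n^2$ vertices.

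In biautomatic groups and in $CAT(0)$ groups one studies conjugacy by joining two conjugate elements through a chain of short conjugates (see \cite{GS} and \cite[Chapter III.$\Gamma$]{BH}). Theorem \ref{annulus} provides such chains in our setting. Fix a vertex $o$ and an integer $c$ such that every vertex lies within distance $c$ of $Go$. The finite symmetric set
$$T=\{s\in G: d(o,so)\leq2c+1\}$$
generates $G$. The corresponding word length satisfies $|a|\leq d(o,ao)+1$ and $d(o,ao)\leq(2c+1)|a|$.

\begin{thm}\label{conjugacy}
Let $G$ be a metrically systolic group. Then the conjugacy problem in $G$ is solvable. Moreover, the centralizer of every element is finitely generated, and a generating set for it can be computed.
\end{thm}

\begin{proof}
Suppose that $h=a^{-1}ga$, with $|g|,|h|\leq n$ and $n\geq1$. Put $r=(2c+1)n+1$. Both $o$ and $ao$ lie in $X_r(g)$. By Theorem \ref{annulus} there is a path $o=x_0,\dots,x_m=ao$ in $X_R(g)$, and we may take $m\geq1$. Choose $a_i\in G$ with $d(x_i,a_io)\leq c$, taking $a_0=1$ and $a_m=a$. Then $a_{i-1}^{-1}a_i\in T$, and
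$$|a_i^{-1}ga_i|\leq d(a_io,ga_io)+1\leq R+2c+1\leq Ln,$$
where the integer $L\geq 1$ depends only on the action.

Let $\mathcal G_n$ be the finite graph whose vertices are the elements of length at most $Ln$, with an edge labelled $s$ from $x$ to $s^{-1}xs$ whenever $s\in T$ and both are vertices. We have shown that every element conjugating $g$ to $h$ is the label of a path from $g$ to $h$ in $\mathcal G_n$. Conversely, the label of any such path conjugates $g$ to $h$. Hence $g$ and $h$ are conjugate if and only if they lie in the same component of $\mathcal G_n$. Taking $h=g$, we see that the centralizer $C_G(g)$ is the image of $\pi_1(\mathcal G_n,g)$ under the labelling. The graph $\mathcal G_n$ can be constructed using the solution to the word problem.
\end{proof}

For elements of infinite order we can determine the centralizer up to finite index.

\begin{thm}\label{centralizer}
Let $G$ be a metrically systolic group and let $g\in G$ have infinite order. Then $C_G(g)$ has a subgroup of finite index of the form $F_k\times\langle g\rangle$, for some finite $k\geq0$.
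\end{thm}

\begin{example}
Two-dimensional Artin groups and their finitely presented subgroups are metrically systolic \cite[Theorems 1.1(3) and 1.2]{HO}, so the theorem applies to all of them. Among these are the groups $F_k\times\Z$, so every value of $k$ occurs. The passage to finite index cannot be avoided. In the Artin group $\langle a,b\mid aba=bab\rangle$ the centralizer of $(ab)^3$ is the whole group. This group is not abelian and has cyclic abelianization, so it is not the product of a free group and $\Z$.
\end{example}

\begin{proof}[Proof of Theorem \ref{centralizer}]
Put $C=C_G(g)$ and $Q=C/\langle g\rangle$, and write $\bar a$ for the image in $Q$ of $a\in C$. It suffices to show that $Q$ is virtually free. Indeed, $Q$ is finitely generated by Theorem \ref{conjugacy}, and a central extension of a free group splits as a direct product.

Let $U$ be a finite symmetric generating set of $C$ which contains $g$, and let $d_Q$ be the corresponding word metric on $Q$. For each $s\in U$ choose a path $p_s$ from $o$ to $so$ with at least two edges. Since $s$ commutes with $g$, there is a triangulated square $D_s$ with a simplicial map to $X$ whose bottom, top, left and right sides are $p_s$, $gp_s$, $p_g$ and $sp_g$. Let $W$ be the finite set of vertices in the images of these squares. By properness, the set
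$$P=\{a\in C : x\simeq ay\text{ for some }x,y\in W\}$$
is finite. Choose an integer $\kappa\geq1$ such that $d_Q(1,\bar a)\leq\kappa$ for all $a\in P$.

Suppose that $Q$ is not virtually free. Then its Cayley graph is not quasi-isometric to a tree \cite[Chapter 7]{GH}. By Manning's theorem \cite[Theorem 4.6]{Man}, a geodesic space is quasi-isometric to a tree if there is a constant $\rho$ such that any two points have a midpoint which is within $\rho$ of every path joining them. So in the Cayley graph of $Q$ we can find a geodesic edge-path, a vertex on it, and a second edge-path with the same endpoints which stays at distance greater than $3\kappa$ from that vertex.

Lift the resulting closed path to $C$, and close the lift by appending letters $g^{\pm1}$. We obtain elements $a_0,a_1,\dots,a_m=a_0$ of $C$ and indices $0<j<l<m$ with the following properties.
\begin{enumerate}
\item $s_i=a_i^{-1}a_{i+1}\in U$ for $0\leq i<m$.
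\item $d_Q(\bar a_i,\bar a_{i'})=|i-i'|$ for $0\leq i,i'\leq l$.
\item $d_Q(\bar a_i,\bar a_j)>3\kappa$ for $l\leq i\leq m$.
\end{enumerate}
In particular $j>3\kappa$ and $l-j>3\kappa$. Let $\ell$ be the closed path obtained by concatenating the paths $a_ip_{s_i}$, and let $E$ be a triangulated disk filling $\ell$.

We now construct a sphere. Let $N$ be a large integer. For $0\leq i<m$ and $-N\leq k<N$, let $D(i,k)$ be a copy of $D_{s_i}$, mapped to $X$ by composing with $g^ka_i$. Because $g$ is central in $C$, these squares fit together into a cylinder whose boundary curves are $g^{-N}\ell$ and $g^N\ell$. Cap it with $g^{-N}E$ and $g^NE$. We get a sphere $S$ with a simplicial map $f:S\to X$.

Suppose that $p\in D(i,k)$ and $q\in D(i',k')$ are vertices with $f(p)\simeq f(q)$. Then $g^{k'-k}a_i^{-1}a_{i'}\in P$, and therefore
\begin{equation}\label{close}
d_Q(\bar a_i,\bar a_{i'})\leq\kappa\qquad\text{and}\qquad|k-k'|\leq M.
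\end{equation}
Here $M\geq1$ depends on the $a_i$ but not on $N$. It exists because $P$ is finite and $g$ has infinite order.

Let $\Delta$ be the union of the squares $D(i,k)$ with $i<l$. Let $\Delta'$ be the union of the other squares and the two caps. For each vertex $p$ of $\Delta$ choose a square $D(i,k)\subseteq\Delta$ containing it, and put
$$\psi(p)=\Big(\frac{i-j}{\kappa},\frac kM\Big).$$
Extend $\psi$ affinely. Condition (i) of Corollary \ref{degree} follows from \eqref{close} and property (2).

To check condition (ii), let $p$ be a vertex with $\|\psi(p)\|\leq2$, so that $|i-j|\leq2\kappa$ and $|k|\leq2M$. By \eqref{close} and properties (2) and (3), $f(p)$ is neither equal nor adjacent to the image of a vertex of a square of $\Delta'$. Also, $f(p)$ belongs to a finite set which does not depend on $N$. So if $N$ is large, $f(p)$ is neither equal nor adjacent to a vertex in the image of a cap.

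Finally, identify $\Delta$ with $[0,l]\times[-N,N]$, so that $D(i,k)$ is the unit square with lower left corner $(i,k)$. On $\partial\Delta$, the map $\psi$ is within distance $2$ of the map $(x,y)\mapsto((x-j)/\kappa,\,y/M)$. If $N>2M$, the latter has norm greater than $2$ on $\partial\Delta$ and winds once around the origin. Hence $\psi|_{\partial\Delta}$ also winds once, contradicting Corollary \ref{degree}.
\end{proof}

A subgroup of a group which is virtually $F_k\times\Z$ either contains $F_2$ or is virtually $\Z^n$ with $n\leq2$. This gives the following consequence.

\begin{cor}\label{abelian}
Let $G$ be a metrically systolic group. An abelian subgroup of $G$ which contains an element of infinite order is finitely generated and has rank at most two.
\end{cor}

We next show that subgroups of rank two are undistorted. The idea is that a plane spanned by short paths must pass near every point of the orbit, as in the Morse lemma for quasi-disks of \cite{HO}. This forces a fundamental domain to have many vertices.

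\begin{thm}\label{undistorted}
In a metrically systolic group, every subgroup isomorphic to $\Z^2$ is quasi-isometrically embedded.
\end{thm}

\begin{proof}
Identify the subgroup with $\Z^2\subseteq\R^2$. Since $X$ is simply connected, there is an equivariant map $\R^2\to X$. After simplicial approximation we have a $\Z^2$-invariant affine triangulation of $\R^2$, with a vertex at the origin, and an equivariant simplicial map $f_0:\R^2\to X$. We may take $o=f_0(0)$. By properness there is $\varepsilon>0$ such that $\|p-q\|\leq\varepsilon$ whenever $p,q$ are vertices with $f_0(p)\simeq f_0(q)$.

We claim that there is a constant $C_1$ such that
\begin{equation}\label{det}
|\det(u,v)|\leq C_1\big(d(o,uo)+d(o,vo)+1\big)^2
\end{equation}
for all linearly independent $u,v\in\Z^2$. Put $\Lambda=\Z u+\Z v$. Choose paths $\sigma_u$ from $o$ to $uo$ and $\sigma_v$ from $o$ to $vo$, with $d(o,uo)+2$ and $d(o,vo)+2$ edges. Fill the quadrilateral with sides $\sigma_u$, $u\sigma_v$, $v\sigma_u$, $\sigma_v$ by a triangulated square $E$. We can do this so that the set $W$ of vertices in the image of $E$ satisfies
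$$|W|\leq C_0\big(2d(o,uo)+2d(o,vo)+8\big)^2.$$
Also choose edge-paths $\mu_u$ and $\mu_v$ in $\R^2$ from $0$ to $u$ and to $v$. Fill the bigon formed by $\sigma_u$ and $f_0(\mu_u)$ by a disk $B_u$, and the bigon formed by $\sigma_v$ and $f_0(\mu_v)$ by a disk $B_v$.

Fix $z\in\Z^2$ and let $N$ be large. Let $\gamma_N$ be the closed edge-path, made of $\Lambda$-translates of $\mu_u$ and $\mu_v$, that follows the boundary of the parallelogram with corners $\pm Nu\pm Nv$. Fill it by a simplicial map $\phi:\Delta\to\R^2$ from a triangulated disk. Build a second disk $\Delta'$ from the corresponding $2N\times2N$ grid of $\Lambda$-translates of $E$, by attaching translates of $B_u$ and $B_v$ along its boundary. Its boundary is mapped to $f_0(\gamma_N)$. Together with $f_0\phi:\Delta\to X$, it gives a simplicial map $f$ from the sphere $\Delta\cup\Delta'$ to $X$.

The map $\psi=(\phi-z)/\varepsilon$ satisfies condition (i) of Corollary \ref{degree}. For large $N$ its restriction to $\partial\Delta$ winds once around the origin, so condition (ii) fails. That is, there is a vertex $p$ of $\R^2$ with $\|p-z\|\leq2\varepsilon$ such that $f_0(p)$ is equal or adjacent to a vertex of $f(\Delta')$. As $N$ grows, the translates of $B_u$ and $B_v$ that we used leave every bounded set. So for large $N$ this vertex lies in $\Lambda W$. Hence $d(zo,\Lambda W)\leq c_1$, where
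$$c_1=1+\max\{d(o,f_0(q)) : q\text{ is a vertex with }\|q\|\leq2\varepsilon\}.$$

It follows that every coset of $\Lambda$ in $\Z^2$ contains an element $z$ with $d(zo,W)\leq c_1$. For a fixed vertex $x$, the number of $z\in\Z^2$ with $d(zo,x)\leq c_1$ is at most the number $c_2$ of $z\in\Z^2$ with $d(o,zo)\leq2c_1$. Therefore
$$|\det(u,v)|=[\Z^2:\Lambda]\leq c_2|W|.$$
The constants $c_1$ and $c_2$ do not depend on $u$ and $v$, so this proves \eqref{det}.

Now let $u\neq0$ and put $n=d(o,uo)+1$. One of the vectors $v=(n,0)$, $v=(0,n)$ satisfies $|\det(u,v)|=n\|u\|$. For this vector $d(o,vo)$ is at most a constant multiple of $n$. By \eqref{det} we get $\|u\|\leq C_2(d(o,uo)+1)$, with $C_2$ independent of $u$.
\end{proof}

Recall that the translation length $\tau(g)=\lim_{n\to\infty}d(o,g^no)/n$ is invariant under conjugation and satisfies $\tau(g^m)=|m|\tau(g)$. By Theorem \ref{undistorted}, on any subgroup $\Z^2$ it is bounded below by a positive multiple of the norm.

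\begin{cor}\label{solvable}
Let $H$ be a solvable subgroup of a metrically systolic group $G$. Suppose that the abelian torsion subgroups of $H$ are finite, as happens when $G$ is virtually torsion-free. Then $H$ is virtually $\Z^n$ with $n\leq2$.
\end{cor}

\begin{proof}
By Corollary \ref{abelian} and the hypothesis, every abelian subgroup of $H$ is finitely generated. A solvable group with this property is polycyclic, by a theorem of Mal'cev \cite[15.2.1]{Rob}. We may assume that $H$ is infinite. Then it has a nontrivial free abelian normal subgroup $A$ \cite[5.4.15]{Rob}, whose rank is at most two.

Let $1\neq g\in A$. We claim that $g$ has finitely many conjugates in $H$. This is clear if $A\cong\Z$. If $A\cong\Z^2$, the conjugates are elements of $A$ with the same translation length, so they have bounded norm. Thus $H\cap C_G(g)$ has finite index in $H$. It does not contain $F_2$, and the result follows from Theorem \ref{centralizer}.
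\end{proof}

We close by observing that, in a torsion-free group, powers of an element cannot be conjugate in an unbalanced way.

\begin{cor}
Let $G$ be a torsion-free metrically systolic group and let $1\neq g\in G$. If $g^m$ is conjugate to $g^n$, then $|m|=|n|$.
\end{cor}

\begin{proof}
Suppose that $ag^ma^{-1}=g^n$ with $|m|\neq|n|$. Then $m,n\neq0$ and $\tau(g)=0$. So no nontrivial power of $g$ lies in a subgroup $\Z^2$. By Theorem \ref{centralizer}, $C_G(g^m)$ and $C_G(g^n)$ are virtually cyclic, and since they are torsion-free they are infinite cyclic. Both contain $g$, so both are equal to $C_G(g)$. Hence $a$ normalizes this infinite cyclic group, and $ag^ma^{-1}=g^{\pm m}$. This is a contradiction.
\end{proof}

\end{document}
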